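\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\frC}{\mathfrak{C}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\Cl}{\mathit{Cl}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
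\title{Gaussian laws for Shintani's ray class invariants\\ and the height of Stark units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the distribution of the Shintani invariants $X_i(\frC)$ of a totally real field as the modulus grows. For a real quadratic field their logarithms are jointly Gaussian, with an explicit covariance, in a sharp range of moduli (Theorem \ref{thm:quadratic}). This gives an asymptotic formula for the Weil height of the corresponding Stark units (Corollary \ref{cor:height}). In arbitrary degree we prove a Gaussian law for the invariants of cyclotomic extensions (Theorem \ref{thm:general}). Both results rest on a formula for $\log X_i(\frC)$ as the sum of a bounded function over an orbit of units (Proposition \ref{prop:orbit}).
\end{abstract}

\tableofcontents

\section{Introduction}
Let $F$ be a totally real field of degree $n\geq2$. For an integral ideal $\frf\subsetneq O_F$, write $\Cl_F(\frf)$ for the narrow ray class group. Choose $\mu_j\in1+\frf$ negative at the $j$-th real place only, and put $\mu=\mu_1\cdots\mu_n$. Extending Shintani's work \cite{Shintani}, Yamamoto \cite{Yamamoto} defined positive numbers $X_i(\frC)$, each a product of multiple sine values, and proved that
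\begin{gather}
-\zeta'(0,\frC)+(-1)^n\zeta'(0,\mu\frC)=\sum_{i=1}^n\log X_i(\frC),\label{eq:Y1}\\
X_i(\mu_i\frC)=X_i(\frC),\qquad X_i(\mu_j\frC)=X_i(\frC)^{-1}\quad(j\ne i).\label{eq:Y2}
\end{gather}

Stark's conjecture \cite{Tate} predicts that the $X_i(\frC)$ are algebraic units, suitable powers of which are conjugate over $F$. For $n=2$ the algebraicity is now a theorem of Radchenko and Wheeler \cite{RW}. For $n\geq3$ it is the main open problem of the subject, and we do not solve it. We determine instead, for two families of extensions, the size of these numbers and their distribution as $\frC$ varies. Wherever Stark's conjecture holds, this describes the Galois orbits and the heights of the Stark units.

Suppose first that $n=2$. Let $\eps>1$ generate the totally positive units, and let $\eps_\frf=\eps^t$ be its least positive power congruent to $1$ modulo $\frf$. Our first result (Theorem \ref{thm:quadratic}) concerns all moduli with
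\begin{equation}\label{eq:range}
N(\frf)\geq\eps_\frf^{1/2+\delta},
\end{equation}
where $\delta>0$ is fixed. It says that, over each narrow ideal class, the vector
\[t^{-1/2}\bigl(\log X_1(\frC),\log X_2(\frC)\bigr)\]
becomes Gaussian as $N(\frf)\to\infty$. The covariance is given by partial zeta values at $s=2$. If $F$ has a unit of norm $-1$, the two factors become independent.

The range \eqref{eq:range} contains the moduli $(\eps^k-1)$, which underlie \cite{RW} and whose ray class fields exhaust the maximal abelian extension of $F$. It contains almost all ray classes when these are ordered by $\eps_\frf$. The exponent $1/2$ cannot be lowered (Remark \ref{rem:range}). Together with the reciprocity law of \cite{RW2}, the theorem yields the asymptotic Weil height (Corollary \ref{cor:height}). For $F=\Q(\sqrt5)$, for example,
\[h\bigl(X_1(\frC)\bigr)\sim\Bigl(\frac{\pi t}{240\sqrt5}\Bigr)^{1/2}.\]

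Our second result (Theorem \ref{thm:general}) holds in every degree. We compose a fixed ray class field with a real subfield of index $d$ in $\Q(\zeta_p)$. If $d\to\infty$ and $d=o(\log p/\log\log p)$, the logarithms of the resulting invariants are jointly Gaussian on the scale $(dp^{n-1})^{1/2}$. Both limit theorems are unconditional, and neither involves an average over moduli.

\bigskip
The closest earlier results known to us concern other arithmetic quantities. These are the Gaussian law for modular symbols of Petridis and Risager \cite{PR}, and the conjectures of Mazur and Rubin \cite{MR} on $\theta$-coefficients. Variances involving $\zeta_F(2)$ also occur in Beck's limit theorems for quadratic irrational rotations \cite{Beck}.

The theta integral of Section 2 is Hecke's. The treatment of trigonometric sums in Section 3 is modelled on the theory of lacunary series \cite{Kac}, and the result is an analogue of the limit theorems for periodic orbits in hyperbolic dynamics \cite{Lalley}. Here, however, the function being summed is discontinuous, and we average only over points with one prescribed annihilator, which may be a sparse subset of the points of period $t$. We deal with the resulting congruences among units by a determinant argument (Lemma \ref{lem:count}). Section 4 depends on Katz's determination of the monodromy of Kloosterman sums \cite{Katz}, in the form given in \cite{FKM}. Gaussian laws for short sums of such functions were obtained from it by Perret-Gentil \cite{PG}.

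\subsection{Notation}
We view $F$ inside the algebra $\R^n$, with coordinates $x^{(j)}$, norm $N$, trace $\Tr$ and Euclidean length $\abs{x}$. We put
\[\ee(x)=\exp\bigl(2\pi\sqrt{-1}\Tr x\bigr),\qquad s_i(x)=\prod_{j\ne i}\sign x^{(j)}.\]
The discriminant and the different are $d_F$ and $\frd$. The group of totally positive units is $E_+$, and $E_\frf=E_+\cap(1+\frf)$. We write $\varphi(\frf)$ for the order of $(O_F/\frf)^\times$.

Finite sets carry the uniform probability, and $\E$ denotes the mean. We say that random vectors $Y$ \emph{converge} if they converge in law and the means of $\abs{Y^{(i)}}$ and $Y^{(i)}Y^{(j)}$ tend to those of the limit. The letter $c$ denotes a positive constant that may change from line to line. No constant depends on the varying modulus.

\section{The Shintani invariant as an orbit sum}
Fix a fractional ideal $\frb$ and a subgroup $U\subset E_+$ of finite index. The lattice $\frb$ has covolume $v=N(\frb)\sqrt{d_F}$ and dual $\frb^*=(\frb\frd)^{-1}$. Let $\|x\|$ be the distance from $x$ to $\frb$.

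\subsection{A bounded function on the torus}
Put $g_i(x)=e^{-\pi\abs{x}^2}\prod_{j\ne i}x^{(j)}$. For $y\in\R^n_+$, Poisson summation gives
\begin{equation}\label{eq:theta}
\theta_i(x,y):=\sum_{\beta\in x+\frb}g_i(\beta y)
=\frac{(-\sqrt{-1})^{n-1}}{vN(y)}\sum_{\xi\in\frb^*}g_i(\xi/y)\,\ee(\xi x).
\end{equation}
The term $\xi=0$ vanishes because $n\geq2$. Let $D$ be a fundamental domain for $U$ in $\R^n_+$ which is the cone over a relatively compact Borel subset of $\{N(y)=1\}$. For $1\leq B\leq\infty$ define
\[f_{i,B}(x)=-\int_{y\in D,\ N(y)\leq B}\theta_i(x,y)\,d^\times y,\qquad f_i=f_{i,\infty},\]
where $d^\times y=dy/N(y)$. Finally, for $\xi\in\frb^*\setminus\{0\}$, put
\begin{equation}\label{eq:a}
a_i(\xi)=-\frac{\sqrt{d_F}}{2(2\pi\sqrt{-1})^{n-1}}\cdot\frac{s_i(\xi)}{N(\xi\frb\frd)}.
\end{equation}
This is invariant under $E_+$, and $a_i(-\xi)=\overline{a_i(\xi)}$.

\begin{lem}\label{lem:f}
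The function $f_i$ is bounded. For finite $B$ we have
\begin{gather}
f_i(x)-f_{i,B}(x)\ll\exp\bigl(-cB^{2/n}\|x\|^2\bigr),\label{eq:cut}\\
f_{i,B}(x)=\sum_{\xi\in\frb^*\setminus\{0\}}a_i(\xi)\lambda_{i,B}(\xi)\,\ee(\xi x),\label{eq:fourier}
\end{gather}
where the weights $\lambda_{i,B}(\xi)\geq0$ increase with $B$ and satisfy
\begin{gather}
a_i(\xi)\lambda_{i,B}(\xi)\ll\abs{\xi}^{-n}\exp\bigl(-c\abs{\xi}^2B^{-2/n}\bigr),\label{eq:decay}\\
\sum_{u\in U}\lambda_{i,B}(u\xi)=\kappa\bigl(\abs{N(\xi)}/B\bigr).\label{eq:kappa}
\end{gather}
Here $\kappa$ is continuous and decreasing, $\kappa(0)=1$, and $\kappa(s)\ll\exp(-cs^{2/n})$.
\end{lem}
\begin{proof}
On $D$ every coordinate of $y$ is comparable to $r=N(y)^{1/n}$. The second series in \eqref{eq:theta} gives $\theta_i\ll e^{-c/r^2}$ for $r\leq1$. For $r\geq1$ we separate a shortest vector of $x+\frb$ in the first series and get
\[\theta_i(x,y)\ll(r\|x\|)^{n-1}e^{-cr^2\|x\|^2}+e^{-cr^2}.\]
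Since $n\geq2$, integration against $dr/r$ proves the boundedness and \eqref{eq:cut}.

Integrating the second series termwise gives \eqref{eq:fourier} with
\[\lambda_{i,B}(\xi)=2(2\pi)^{n-1}\int_{y\in D,\ N(y)\leq B}\abs{g_i(\xi/y)N(\xi/y)}\,d^\times y.\]
The substitution $r\mapsto\abs{\xi}/r$ yields \eqref{eq:decay}. Summing over $U$ unfolds $D$ and gives \eqref{eq:kappa}, with
\[\kappa(s)=2(2\pi)^{n-1}\int_{y\in\R^n_+,\ N(y)\geq s}g_i(y)\,dy.\]
This function has the stated properties.
\end{proof}

\subsection{The orbit formula}
Let $P(\frf)$ be the set of generators of the $O_F$-module $\frf^{-1}\frb/\frb$. For $x\in P(\frf)$ with a totally positive representative $z$, let $\frC(x)$ be the ray class of $z\frb^{-1}\frf$. The map $x\mapsto\frC(x)$ identifies $P(\frf)/E_+$ with the set of ray classes above the narrow ideal class of $\frb^{-1}\frf$. Every point has stabilizer $E_\frf$.

\begin{prop}\label{prop:orbit}
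If $\frf\subsetneq O_F$ and $E_\frf\subset U$, then for every $x\in P(\frf)$
\[\log X_i\bigl(\frC(x)\bigr)=\sum_{u\in U/E_\frf}f_i(ux).\]
\end{prop}
\begin{proof}
Write $\frC=\frC(x)$, and let $\nu$ run over the $2^n$ products of distinct $\mu_j$. Apply \eqref{eq:Y1} to $\nu\frC$, multiply by $s_i(\nu)$ and sum. The sign characters $s_1,\ldots,s_n$ are distinct and $s_i(\mu)=(-1)^{n-1}$, so \eqref{eq:Y2} gives
\[\log X_i(\frC)=-2^{1-n}\sum_\nu s_i(\nu)\,\zeta'(0,\nu\frC).\]
The integral ideals in $\nu\frC$ are the $\beta\frb^{-1}\frf$, where $\beta\in(z+\frb)/E_\frf$ has the same signs as $\nu$. Hence
\[\sum_\nu s_i(\nu)\zeta(s,\nu\frC)=N(\frb^{-1}\frf)^{-s}Z(s),\qquad
Z(s)=\sum_{\beta\in(z+\frb)/E_\frf}\frac{s_i(\beta)}{\abs{N(\beta)}^{s}}.\]
Put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. For $\mathrm{Re}(s)>1$, unfolding gives
\[I(s):=\int_{\R^n_+/E_\frf}\theta_i(z,y)N(y)^s\,d^\times y
=2^{-n}\Gamma_\R(s)\Gamma_\R(s+1)^{n-1}Z(s).\]
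As $z\notin\frb$, the bounds in the previous proof show that $I(s)$ is entire. Now $\Gamma_\R(s)\sim2/s$ at $s=0$ and $\Gamma_\R(1)=1$. Therefore $Z(0)=0$ and
\[I(0)=2^{1-n}Z'(0)=-\log X_i(\frC).\]
To finish, cover $\R^n_+/E_\frf$ by the sets $uD$ and use $\theta_i(z,uy)=\theta_i(uz,y)$.
\end{proof}

We shall pass from finite Fourier sums to the invariants by the following standard fact.

\begin{lem}\label{lem:approx}
Let $Y$ be a random vector depending on a parameter which tends to infinity. Suppose that for each $M$ there are vectors $Y_M$ converging to a limit $Y_M^\infty$, that $Y_M^\infty\to Y^\infty$ in $L^2$, and that
\[\lim_{M\to\infty}\limsup\E\abs{Y-Y_M}^2=0.\]
Then $Y$ converges to $Y^\infty$.
\end{lem}
\begin{proof}
The mean of a Lipschitz function is uniformly continuous for the $L^2$ distance. The same holds for second moments on sets bounded in $L^2$.
\end{proof}

\section{The quadratic case}
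In this section $n=2$ and $U=E_+=\langle\eps\rangle$. We identify $\eps$ with $\eps^{(1)}>1$. For a narrow ideal class $A$, let $A'$ be its product with a principal ideal generated by an element of negative norm. Put
\[\sigma_A^2=\frac{d_F}{8\pi^2}\bigl(\zeta(2,A)+\zeta(2,A')\bigr),\qquad
\gamma_A=\frac{d_F}{8\pi^2}\bigl(\zeta(2,A)-\zeta(2,A')\bigr).\]

\begin{thm}\label{thm:quadratic}
Fix $A$ and $\delta>0$. Let $N(\frf)\to\infty$ subject to \eqref{eq:range}, and write $\eps_\frf=\eps^t$. Choose $\frC\in\Cl_F(\frf)$ uniformly among the classes above the narrow ideal class $[\frf\frd]A^{-1}$. Then $t^{-1/2}\bigl(\log X_1(\frC),\log X_2(\frC)\bigr)$ converges to the centred Gaussian vector with covariance matrix
\[\begin{pmatrix}\sigma_A^2&\gamma_A\\ \gamma_A&\sigma_A^2\end{pmatrix}.\]
\end{thm}

\subsection{Preliminary arguments}
Fix $\frb$ with $\frb\frd\in A$. The random class is then $\frC(x)$ with $x$ uniform in $P(\frf)$. Put $Q=N(\frf)$, which is assumed large throughout. Since $\frf$ divides $\eps^t-1$, we have $Q\leq\eps^t$. With \eqref{eq:range} this gives $t\asymp\log Q$.

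For $\xi\in\frb^*$, let $\frq(\xi)$ be the annihilator of its class in $\frb^*/\frf\frb^*$, and put
\[\rho(\xi)=\frac{\log N(\frq(\xi))}{\log Q}\in[0,1].\]
For $\alpha\in O_F\setminus\{0\}$, the definition gives
\begin{gather}
\rho(\xi+\xi')\leq\rho(\xi)+\rho(\xi'),\qquad
\rho(\alpha\xi)\leq\rho(\xi)\leq\rho(\alpha\xi)+\frac{\log\abs{N(\alpha)}}{\log Q},\label{eq:rho1}\\
Q^{1-\rho(\xi)}\leq N(\xi\frb\frd)\qquad(\xi\ne0).\label{eq:rho2}
\end{gather}
The mean of $\ee(\xi x)$ is a normalized Ramanujan sum of a primitive additive character modulo $\frq(\xi)$. Thus
\begin{equation}\label{eq:ramanujan}
\abs{\E\,\ee(\xi x)}\leq\varphi\bigl(\frq(\xi)\bigr)^{-1}\ll Q^{-\rho(\xi)/2}.
\end{equation}

Define $\eta_0>0$ by $4\eta_0=1-(1+2\delta)^{-1}$.

\begin{lem}\label{lem:pair}
Let $\xi,\xi'\in\frb^*$ have length at most $Q^{\eta_0}$, and let $\abs{k}\leq t/2$. If $\rho(\xi+\eps^k\xi')\leq\eta_0$, then $\xi+\eps^k\xi'=0$.
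\end{lem}
\begin{proof}
By \eqref{eq:range} we have
\[\abs{N(\xi+\eps^k\xi')}\leq4Q^{2\eta_0}\eps^{t/2}\leq4Q^{1-2\eta_0}.\]
For a nonzero element with $\rho\leq\eta_0$, this contradicts \eqref{eq:rho2}.
\end{proof}

\subsection{Congruences among units}
Congruences with three or more terms need not lift to equations in $F$, so we count them. Given $\xi_1,\ldots,\xi_r\in\frb^*$ and $J\subset[r]=\{1,\ldots,r\}$, put
\[\rho_J(k)=\rho\Bigl(\sum_{j\in J}\eps^{k_j}\xi_j\Bigr),\qquad k\in(\Z/t\Z)^r.\]

\begin{lem}\label{lem:count}
For $r\geq1$ and $\eta>0$ there is $\eta'=\eta'(r,\eta)>0$ with the following property. Uniformly in $\xi_1,\ldots,\xi_r$, there are $O(t)$ tuples $k$ such that $\rho_{[r]}(k)\leq\eta'$ and $\rho_J(k)>\eta$ for every nonempty proper subset $J$.
\end{lem}
\begin{proof}
The case $r=1$ is trivial. For $r\geq2$ take
\[\eta'=\min\{\eta'(r-1,\eta),\ \eta/2r\},\qquad
\ell=\Bigl\lfloor\frac{\eta\log Q}{8r\log\eps}\Bigr\rfloor.\]
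Since $t\ll\log Q$, boundedly many translates of $\{0,\ldots,\ell\}^r$ cover $(\Z/t\Z)^r$. After multiplying the $\xi_j$ by units, it suffices to count the tuples in this one box.

Suppose that $r$ of these tuples give linearly independent vectors $(\eps^{k_1},\ldots,\eps^{k_r})$ in $F^r$. Their determinant $\Delta$ satisfies
\[0<\abs{N(\Delta)}\leq(r!\,\eps^{r\ell})^2\leq Q^{\eta/2}.\]
By Cramer's rule, $\Delta\xi_1$ is an $O_F$-linear combination of the $r$ corresponding sums $\sum_j\eps^{k_j}\xi_j$. Then \eqref{eq:rho1} gives $\rho(\xi_1)\leq r\eta'+\eta/2\leq\eta$. This contradicts the condition for $J=\{1\}$.

So all the tuples in the box satisfy one equation $\sum_j\alpha_j\eps^{k_j}=0$, with $(\alpha_j)\in F^r\setminus\{0\}$. At the first real place, the two largest terms of this equation are nonzero and differ in absolute value by a factor of at most $r$. Hence, for some $j\ne j'$, the difference $k_j-k_{j'}$ belongs to a set of bounded cardinality which is independent of $k$.

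Fix $j$, $j'$ and this difference, and merge the two corresponding terms of $\sum_j\eps^{k_j}\xi_j$. Each proper subsum of the new sum is a proper subsum of the old one. By induction there are $O(t)$ possibilities.
\end{proof}

For $\xi\in\frb^*\setminus\{0\}$ put
\[G_\xi(x)=t^{-1/2}\sum_{k\bmod t}\ee(\eps^k\xi x).\]
This depends only on the orbit $E_+\xi$. Choose a set $\Xi$ of representatives of these orbits with $\Xi=-\Xi$. Let $(Z_\xi)_{\xi\in\Xi}$ be standard complex Gaussians, independent apart from the relations $Z_{-\xi}=\overline{Z_\xi}$.

\begin{prop}\label{prop:moments}
For fixed $\xi_1,\ldots,\xi_r\in\Xi$ we have
\[\E\,G_{\xi_1}\cdots G_{\xi_r}=\E\,Z_{\xi_1}\cdots Z_{\xi_r}+O(t^{-1/2}).\]
\end{prop}
\begin{proof}
The left side is
\[t^{-r/2}\sum_k\E\,\ee\Bigl(x\sum_j\eps^{k_j}\xi_j\Bigr).\]
Starting from $\eta_0$, choose positive numbers $\eta_1,\ldots,\eta_{2^r}$ such that $\eta_{m+1}\leq\eta_m/2$ and $\eta_{m+1}\leq\eta'(r',\eta_m)$ for all $r'\leq r$. By \eqref{eq:ramanujan}, the tuples with $\rho_{[r]}(k)>\eta_{2^r}$ contribute $O(t^{r/2}Q^{-c})$.

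Consider any other tuple. There are only $2^r-1$ nonempty sets $J$, so some interval $(\eta_{m+1},\eta_m]$ contains no $\rho_J(k)$. Call a nonempty set $J$ \emph{small} if $\rho_J(k)\leq\eta_{m+1}$. The whole set $[r]$ is small. If $J'\subsetneq J$ are both small, then $\rho_{J\setminus J'}(k)\leq2\eta_{m+1}\leq\eta_m$, and so $J\setminus J'$ is small too.

It follows that $[r]$ splits into minimal small sets. None of them is a singleton, by \eqref{eq:rho2}. For a given $m$ and a given partition into $b$ such sets, Lemma \ref{lem:count} allows $O(t^b)$ tuples. The partitions with $b<r/2$ therefore contribute $O(t^{-1/2})$.

In the remaining case every part is a pair $\{j,j'\}$. Lemma \ref{lem:pair} and the choice of $\Xi$ force $\xi_j=-\xi_{j'}$ and $k_j=k_{j'}$. Conversely, each pairing of $[r]$ which matches opposite frequencies gives $t^{r/2}$ tuples, each with mean $1$. Two distinct pairings share $O(t^{r/2-1})$ tuples. The main term is thus the number of such pairings, which is the Gaussian moment by Wick's formula.
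\end{proof}

\subsection{The proof of Theorem \ref{thm:quadratic}}
Take $B=Q^{\eta_0}$. Distinct points of $\frf^{-1}\frb$ are at distance $\gg Q^{-1/2}$, as one sees from their norms. Hence \eqref{eq:cut} gives
\[\E\abs{f_i(x)-f_{i,B}(x)}^2\ll\frac1{\varphi(\frf)}\sum_{\beta\in\frf^{-1}\frb}e^{-cB\abs{\beta}^2}
\ll\frac{Q}{\varphi(\frf)B}\ll\frac{\log Q}{B}.\]
Multiplication by $\eps$ permutes $P(\frf)$, so replacing $f_i$ by $f_{i,B}$ in Proposition \ref{prop:orbit} costs $o(1)$ in $L^2$. By \eqref{eq:decay} we may also discard the frequencies with $\abs{\xi}>B$. Thus, in $L^2$,
\begin{equation}\label{eq:expansion}
t^{-1/2}\log X_i\bigl(\frC(x)\bigr)=\sum_{0<\abs{\xi}\leq B}a_i(\xi)\lambda_{i,B}(\xi)G_\xi(x)+o(1).
\end{equation}

Group the terms by orbits. The coefficient of $G_\xi$, for $\xi\in\Xi$, becomes $a_i(\xi)$ times a number in $[0,1]$. This number tends to $1$, by \eqref{eq:kappa} and monotone convergence. By \eqref{eq:decay}, the absolute values of all the coefficients have sum $O(\log Q)$.

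For $0<\abs{\xi},\abs{\xi'}\leq B$, Lemma \ref{lem:pair} and \eqref{eq:ramanujan} give
\[\E\,G_\xi\overline{G_{\xi'}}=\sum_{-t/2<k\leq t/2}\E\,\ee\bigl((\xi-\eps^k\xi')x\bigr)
=\mathbf 1_{E_+\xi=E_+\xi'}+O(tQ^{-\eta_0/2}).\]
Consequently the part of \eqref{eq:expansion} with $N(\xi\frb\frd)>M$ has mean square at most
\[\sum_{\xi\in\Xi,\ N(\xi\frb\frd)>M}\abs{a_i(\xi)}^2+o(1).\]
The sum here is the tail of a convergent series. The remaining part involves finitely many orbits. To it we apply Proposition \ref{prop:moments} and the method of moments. Lemma \ref{lem:approx} then shows that our vector converges to the real Gaussian vector $\bigl(\sum_{\xi\in\Xi}a_i(\xi)Z_\xi\bigr)_{i=1,2}$.

Its covariance is
\[\sum_{\xi\in\Xi}a_i(\xi)\overline{a_j(\xi)}
=\frac{d_F}{16\pi^2}\sum_{\xi\in\Xi}\frac{s_i(\xi)s_j(\xi)}{N(\xi\frb\frd)^2}.\]
For each of the sign patterns $(+,+)$ and $(-,-)$, the ideals $\xi\frb\frd$ run once through the integral ideals of $A$. For each of the other two patterns they run once through those of $A'$. We obtain $\sigma_A^2$ for $i=j$ and $\gamma_A$ for $i\ne j$. This proves Theorem \ref{thm:quadratic}. \qed

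\begin{rem}\label{rem:range}
The theorem fails for $\delta=0$. If $\frf=(\eps^k+1)$, then $N(\frf)>\eps_\frf^{1/2}$, and the totally negative unit $-\eps^k$ lies in $1+\frf$. So $\mu\frC=\frC$, and \eqref{eq:Y2} forces $X_1(\frC)=X_2(\frC)=1$ for every $\frC$.

On the other hand, few classes are excluded. There are $\gg T/\log T$ pairs $(\frf,\frC)$ with $\eps_\frf\leq T$, as the moduli $(\eps^k-1)$ show. Since $\frf$ divides $\eps_\frf-1$, the divisor bound shows that at most $T^{1/2+\delta+o(1)}$ of these pairs violate \eqref{eq:range}.
\end{rem}

\subsection{The height of Stark units}
Let $K/F$ be the class field of $\Cl_F(\frf)/\langle\mu_1\rangle$. The rank one abelian Stark conjecture provides a unit $u\in K$ with the following two properties.
\begin{enumerate}
\item At a fixed place above the first real place, $\log\abs{u^\sigma}=-2\zeta'(0,\sigma)$ for all $\sigma\in\mathrm{Gal}(K/F)$, the partial zeta functions being taken modulo $\frf$.
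\item At every place above the second real place, $\abs{u}=1$.
\end{enumerate}
For real quadratic $F$ a proof is given in the recent note \cite{RW2}; see the introduction of \cite{Zhang}. We use this statement only in the next corollary.

\begin{cor}\label{cor:height}
Let $h$ be the absolute logarithmic Weil height and $h_F^+$ the narrow class number. As $N(\frf)\to\infty$ subject to \eqref{eq:range}, we have, for every $\frC\in\Cl_F(\frf)$ and $i=1,2$,
\[h\bigl(X_i(\frC)\bigr)\sim\Bigl(\frac{t}{8\pi}\Bigr)^{1/2}\frac1{h_F^+}\sum_A\sigma_A.\]
\end{cor}
\begin{proof}
By symmetry we take $i=1$. The $L$-functions modulo $\frf$ of totally even characters vanish to order at least two at $s=0$. So $\sum_\nu\zeta'(0,\nu\frC)=0$, and the first formula in the proof of Proposition \ref{prop:orbit} becomes
\[\log X_1(\frC)=-\zeta'(0,\frC)-\zeta'(0,\mu_1\frC).\]
Thus the numbers $\abs{u^\sigma}$ are the $X_1(\frC)^e$, where $e$ is the order of the class of $\mu_1$. They are the absolute values of the real conjugates of $u$ above the first place, which account for half of the embeddings of $K$. The height of a unit is half the mean, over its conjugates, of the absolute value of $\log\abs{\cdot}$. Therefore
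\[h\bigl(X_1(\frC)\bigr)=\frac1{4\abs{\Cl_F(\frf)}}\sum_{\frC'\in\Cl_F(\frf)}\abs{\log X_1(\frC')}.\]
Now apply Theorem \ref{thm:quadratic} to each $A$. A centred Gaussian of variance $\sigma_A^2$ has mean absolute value $\sigma_A\sqrt{2/\pi}$.
\end{proof}

For $F=\Q(\sqrt5)$ we have $h_F^+=1$ and $\zeta_F(2)=2\pi^4/(75\sqrt5)$. Hence $\sigma_A^2=\pi^2/(30\sqrt5)$, which gives the example in the introduction.

\section{The case of general degree}
Now let $n\geq2$ be arbitrary. Fix $\frf_0\subsetneq O_F$, a class $\frC_0\in\Cl_F(\frf_0)$ and an integral ideal $\fra_0\in\frC_0$. We use Section 2 with $\frb=\fra_0^{-1}\frf_0$ and $U=E_{\frf_0}$. For $m\geq1$ put
\[b_i(m)=\sum_{\xi\in\frb^*/U,\ N(\xi\frb\frd)=m}a_i(\xi)\,\ee(\xi).\]
These numbers are real. They satisfy $b_i(m)\ll\tau_n(m)/m$, where $\tau_n$ is the $n$-fold divisor function.

Let $p\nmid2d_FN(\fra_0\frf_0)$ be a prime, and let $W\subset\F_p^\times$ be a subgroup of even order $d$. For $a\in\F_p^\times$ define
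\[X_i(p,W,a)=\prod_\frC X_i(\frC),\]
where $\frC\in\Cl_F(p\frf_0)$ runs over the classes above $(p)\frC_0$ whose ideals have norm in $aW$ modulo $p$. These are the invariants attached to the compositum of the ray class field modulo $\frf_0$ with $\Q(\zeta_p)^W$.

\begin{thm}\label{thm:general}
Let $p\to\infty$ and $d\to\infty$ with $d=o(\log p/\log\log p)$. For $a$ uniform in $\F_p^\times$, the vector
\[(dp^{n-1})^{-1/2}\bigl(\log X_1(p,W,a),\ldots,\log X_n(p,W,a)\bigr)\]
converges to the centred Gaussian vector with covariances $\sum_{m\geq1}b_i(m)b_j(m)$. The $i$-th variance is positive whenever $X_i(\frC_0)\ne1$.
\end{thm}

The last condition holds for some $\frC_0$ whenever $\frf_0$ is the conductor of a character $\chi$ that is even only at the $i$-th place. Indeed, in that case $\sum_{\frC}\chi(\frC)\log X_i(\frC)=-2L'(0,\chi)\ne0$.

\subsection{Expansion in Kloosterman sums}
Write $e_p(x)=\exp(2\pi\sqrt{-1}\,x/p)$. For $a\in\F_p^\times$ and $p\nmid m$, put
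\begin{gather*}
\mathrm{Kl}(a)=\frac{(-1)^{n-1}}{p^{(n-1)/2}}\sum_{x_1\cdots x_n=a}e_p(x_1+\cdots+x_n),\\
H_m(a)=d^{-1/2}\sum_{\omega\in W}\mathrm{Kl}(\omega ma).
\end{gather*}
The function $H_m$ is real because $-1\in W$. Take $B=p^{2n}$ and $\kappa_m=\kappa\bigl(m/(BN(\frb\frd))\bigr)$.

\begin{prop}\label{prop:kloosterman}
There are a sign and an element $a_p\in\F_p^\times$, independent of $i$ and $a$, such that, uniformly in $a$,
\[\frac{\log X_i(p,W,a)}{(dp^{n-1})^{1/2}}=\pm\sum_{m\leq p^{3n},\ p\nmid m}b_i(m)\kappa_mH_m(a_pa)+o(1).\]
\end{prop}
\begin{proof}
Identify $\frb/p\frb$ and $\frb^*/p\frb^*$ with $O_F/p$ by localizing at $p$. For $w\in(O_F/p)^\times$, the point $1+w/p$ belongs to $P(p\frf_0)$. With a totally positive representative $w\in\frb$, its class is that of $(p+w)\fra_0$. This identifies the $U$-orbits of the elements $w$ with the classes above $(p)\frC_0$. Proposition \ref{prop:orbit} therefore gives
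\[\log X_i(p,W,a)=\sum_{N(w)N(\fra_0)\in aW}f_i(1+w/p).\]
Here $\|1+w/p\|\gg1/p$. By \eqref{eq:cut} we may replace $f_i$ by $f_{i,B}$, at a total cost $O(p^ne^{-cp^2})$.

Inserting \eqref{eq:fourier} leads to the sums $S(\xi,y)=\sum_{N(w)=y}\ee(\xi w/p)$, for $y\in\F_p^\times$. We detect the norm condition with the characters $\psi$ of $\F_p^\times$:
\[S(\xi,y)=\frac1{p-1}\sum_\psi\overline{\psi(y)}\prod_{\frp\mid p}\ \sum_{w\in(O_F/\frp)^\times}\psi(N_\frp w)\,e_p\bigl(\Tr_\frp(\xi w)\bigr).\]
Here $N_\frp$ and $\Tr_\frp$ are the norm and trace to $\F_p$.

Put $\frg=pO_F+\xi\frb\frd$. If $\frg\ne O_F$, only the trivial character survives, and $\abs{S(\xi,y)}\leq N(\frg)/(p-1)$. By \eqref{eq:a} and \eqref{eq:kappa}, the Fourier coefficients with a given $\frg$ have total absolute value $O(\log p/N(\frg))$. There are at most $2^n$ ideals $\frg$, so all these terms contribute $O(d\log p/p)$.

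If $\frg=O_F$, the Hasse--Davenport relation gives
\[S(\xi,y)=\pm p^{(n-1)/2}\,\mathrm{Kl}\bigl(yN(\xi)\bigr),\]
with a sign depending only on $p$. Sum over $y\in aN(\fra_0)^{-1}W$, and group the $\xi$ according to $m=N(\xi\frb\frd)$, using \eqref{eq:kappa}. The sign of $N(\xi)$ plays no role since $-1\in W$. We get the stated series with $a_p=N(\fra_0\frb\frd)^{-1}$. The terms with $m>p^{3n}$ are negligible by the decay of $\kappa$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:general}}
For $u\in\F_p^\times$, let $\Theta_u$ be the trace of a Haar distributed matrix. The matrix lies in $\mathrm{USp}(n)$ if $n$ is even, and in $\mathrm{SU}(n)$ if $n$ is odd. We take these variables independent, except that $\Theta_{-u}=\overline{\Theta_u}$ when $n$ is odd. Katz's theorem \cite{Katz}, in the form of \cite[Section 3]{FKM}, states that for each $r$ and uniformly in $u_1,\ldots,u_r\in\F_p^\times$,
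\begin{equation}\label{eq:katz}
\E\,\mathrm{Kl}(u_1a)\cdots\mathrm{Kl}(u_ra)=\E\,\Theta_{u_1}\cdots\Theta_{u_r}+O_{n,r}(p^{-1/2}).
\end{equation}

Put $L=p^{1/d}$. By hypothesis, $L$ grows faster than every power of $\log p$. If $1\leq m'<m$ and $mW=m'W$, then $p$ divides $m^d-(m')^d$, and so
\begin{equation}\label{eq:separation}
m\geq L.
\end{equation}

In particular, for fixed $M$ and large $p$, the cosets $mW$ with $m\leq M$ are distinct. The variables $d^{-1/2}\sum_{\omega\in W}\Theta_{\omega m}$, for $m\leq M$, are then independent and of variance $1$. Each is a normalized sum of $d$ or $d/2$ independent, identically distributed, bounded and centred real variables. Their moments therefore tend to those of independent standard real Gaussians $Z_1,\ldots,Z_M$. By \eqref{eq:katz}, the joint moments of order $r$ of $H_1,\ldots,H_M$ differ from those of this model by $O(d^{r/2}p^{-1/2})$. Since $\kappa_m\to1$, the terms $m\leq M$ in Proposition \ref{prop:kloosterman} converge, jointly in $i$, to $\sum_{m\leq M}b_i(m)Z_m$.

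It remains to bound the terms with $m>M$. From \eqref{eq:katz} we have
\[\E\,H_mH_{m'}=\mathbf 1_{mW=m'W}+O(dp^{-1/2}).\]
Since $\sum_{m\leq p^{3n}}\abs{b_i(m)}\ll(\log p)^n$, the error term contributes $o(1)$ to the mean square. The diagonal contributes at most $\sum_{m>M}b_i(m)^2$.

For the pairs $m'<m$ with $mW=m'W$, fix $m'$. Then $m$ lies in one of $d$ residue classes modulo $p$. By \eqref{eq:separation} and the divisor bound, the sum of $\abs{b_i(m)}$ over such $m\leq p^{3n}$ in one class is $O(L^{-1/2}+p^{-1/2})$. These pairs thus contribute
\[O\bigl(d(\log p)^nL^{-1/2}\bigr)=o(1).\]

Lemma \ref{lem:approx} now gives convergence to $\bigl(\sum_mb_i(m)Z_m\bigr)_{i=1,\ldots,n}$. This vector is symmetric, so the sign in Proposition \ref{prop:kloosterman} is immaterial. It has the stated covariance.

Finally, Proposition \ref{prop:orbit} for the modulus $\frf_0$, together with Lemma \ref{lem:f}, gives
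\[\log X_i(\frC_0)=f_i(1)=\lim_{B\to\infty}\sum_{m\geq1}b_i(m)\,\kappa\Bigl(\frac{m}{BN(\frb\frd)}\Bigr).\]
If $X_i(\frC_0)\ne1$, some $b_i(m)$ is nonzero, and the $i$-th variance is positive. This proves Theorem \ref{thm:general}. \qed

\end{document}
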